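# A short proof that a socle-vector can have arbitrarily many maximal $h$-vectors

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This note returns to the paper [Za2], in which Zanello showed that generalized compressed algebras need not exist, and gives a short, self-contained proof of its main theorem.

We first fix the terminology. Let $k$ be any field, and let $A=\bigoplus_{i=0}^eA_i$ be a standard graded artinian $k$-algebra, with $A_e\neq 0$. Its *$h$-vector* $h=(h_0,\dots,h_e)$ lists the dimensions $h_i=\dim_kA_i$, and its *embedding dimension* is $h_1$. The elements killed by $A_1$ form the *socle* $\operatorname{soc}(A)$, and the dimensions $s_i=\dim_k\operatorname{soc}(A)_i$ form the *socle-vector* $s=(s_0,\dots,s_e)$.

The $h$-vectors of the algebras with embedding dimension $r$ and socle-vector $s$ are called *admissible for the pair $(r,s)$*. We order them entry by entry, and call the maximal elements *relative maxima*. An algebra is *generalized compressed* if its $h$-vector is the only relative maximum for its pair $(r,s)$.

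Compressed algebras go back to Emsalem and Iarrobino [EI]. Iarrobino [Ia] and Fröberg and Laksov [FL] proved that a largest $h$-vector exists when the socle vanishes in sufficiently many low degrees. In [Za1] Zanello raised the question for arbitrary $s$. In [Za2], Theorem 4.2, he answered it by proving, in characteristic zero, that the number of relative maxima is unbounded already for $r=3$.

His proof uses both directions of Stanley's characterization of the Gorenstein $h$-vectors of embedding dimension 3 ([St], Theorem 4.2): one to produce algebras, and the other to show that their $h$-vectors are maximal. Stanley's argument rests on the Buchsbaum–Eisenbud structure theorem. Zanello [Za3] also gave an elementary proof of the necessity of Stanley's conditions, by an induction based on Macaulay's growth theorem. With that proof, one must still construct Gorenstein algebras having prescribed $h$-vectors.

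We will need none of these results, because we never determine a relative maximum. It is enough to find many admissible $h$-vectors, no two of which have a common admissible upper bound. For this purpose a rough inequality suffices, and the examples can be monomial.

From [Za2] we keep three ideas: the socle lies in two degrees $p<e$, with $s_e=1$; the high degrees are governed by a Gorenstein quotient; and the entries $h_{p+1}$ and $h_{e-p+1}$ are played against each other. Our inequality is a weak form of the concavity that follows from Stanley's theorem. It could also be deduced from the formula for first differences in [Ja], Proposition 4.2. We read it off the Koszul complex on two variables, a standard device which Hibi and Miyashita [HM] use to prove concavity for certain level algebras. What is new here, as far as we know, is the use of truncated monomial complete intersections, with exponents supplied by Pythagorean triples.

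In Section 2 we prove the inequality and describe the monomial algebras. In Section 3 we give an example and then prove the theorem, over every field.

## 2. Preliminary results

Throughout, $R=k[x,y,z]$ and $N(i)=\dim_kR_i=\binom{i+2}{2}$.

**Definition-Remark 2.1.** For positive integers $p$ and $\sigma$, let $s(p,\sigma)=(s_0,\dots,s_{3p})$ be the vector with
$$s_p=\sigma,\qquad s_{3p}=1,\qquad s_i=0\ \text{ otherwise},$$
and put $m=N(p)-\sigma$.

Since $h_i\le N(i)$ for all $i$, only finitely many $h$-vectors are admissible for $(3,s(p,\sigma))$. Hence each of them is less than or equal to some relative maximum.

**Lemma 2.2.** If $h$ is admissible for $(3,s(p,\sigma))$, then
$$h_{p+1}+h_{2p+1}\le 2m+2.$$

**Proof.** Let $A$ be a quotient of $R$ with $h$-vector $h$ and socle-vector $s(p,\sigma)$. The spaces
$$K_i=\{f\in A_i \mid fA_{3p-i}=0\},\qquad 0\le i\le 3p,$$
form an ideal $K$ of $A$, which contains $\operatorname{soc}(A)_p$. The last non-zero component of $K$ lies in the socle, and $K_{3p}=0$, so $K_i=0$ for all $i>p$.

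Put $B=A/K$. By construction, the multiplication pairings $B_i\times B_{3p-i}\to B_{3p}\cong k$ are perfect. Therefore
$$\dim B_{p-1}=\dim B_{2p+1}=h_{2p+1},\qquad \dim B_p\le m,\qquad \dim B_{p+1}=h_{p+1}.$$

Consider the maps
$$B_{p-1}\xrightarrow{\ \varphi\ }B_p\oplus B_p\xrightarrow{\ \psi\ }B_{p+1},\qquad \varphi(f)=(xf,yf),\quad \psi(f,g)=yf-xg.$$
Since $\psi\varphi=0$, we have $\operatorname{rank}\varphi+\operatorname{rank}\psi\le 2m$.

The image of $\psi$ contains every monomial of degree $p+1$, except possibly $z^{p+1}$. Thus $\operatorname{rank}\psi\ge h_{p+1}-1$.

An element of $\ker\varphi$ kills every monomial of degree $2p+1$, except possibly $z^{2p+1}$. As the pairing is perfect, multiplication by $z^{2p+1}$ embeds $\ker\varphi$ in $B_{3p}\cong k$. Thus $\operatorname{rank}\varphi\ge h_{2p+1}-1$, and the lemma follows. ∎

The algebras of the next lemma come within 3 of this bound.

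**Lemma 2.3.** Let $u,v\ge 0$ be integers such that $1\le u+v\le p$, and let $\sigma=\binom{u+1}{2}+\binom{v+1}{2}$. Then there is an $h$-vector admissible for $(3,s(p,\sigma))$ with
$$h_{p+1}=m+p-(u+v),\qquad h_{2p+1}=m-p-1+(u+v).$$

**Proof.** Let
$$J=(x^{p-u+1},\,y^{p-v+1},\,z^{p+u+v+1}),\qquad A=R/J_{>p},$$
where $J_{>p}=\bigoplus_{i>p}J_i$. Then $A$ is artinian of embedding dimension 3. The monomials outside $J$ are the divisors of $\mu=x^{p-u}y^{p-v}z^{p+u+v}$, which has degree $3p$.

Both the third generator of $J$ and the product of the first two have degree at least $p+2$. Up to degree $p+1$, we may therefore count the monomials of $J$ by adding the numbers of multiples of the first two generators:
$$\dim J_{p+i}=\binom{u+i+1}{2}+\binom{v+i+1}{2}\qquad\text{for } i=-1,0,1.$$
These three dimensions are $\sigma-u-v$, $\ \sigma$ and $\sigma+u+v+2$.

Since $A$ agrees with $R$ up to degree $p$, it has no socle in degrees less than $p$. A form $f$ of degree at least $p$ represents a socle element exactly when $xf,yf,zf\in J$, that is, when $f\in J+k\mu$. Hence $\operatorname{soc}(A)\cong J_p\oplus k\mu$, and the socle-vector of $A$ is $s(p,\sigma)$.

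Finally, $d\mapsto\mu/d$ matches the divisors of $\mu$ of degree $2p+1$ with those of degree $p-1$. So
$$h_{p+1}=N(p+1)-(\sigma+u+v+2),\qquad h_{2p+1}=N(p-1)-(\sigma-u-v).$$
These are the stated values, because $N(p+1)=N(p)+p+2$ and $N(p-1)=N(p)-p-1$. ∎

## 3. Generalized compressed algebras: non-existence from Pythagorean triples

It remains to write one integer $\sigma$ as a sum of two triangular numbers in many ways, with the values of $u+v$ sufficiently far apart. We begin with a small case.

**Example 3.1.** Let $p=15$ and $\sigma=66$, so that $m=70$. Since $66=66+0=45+21$, Lemma 2.3 applies to $(u,v)=(11,0)$ and to $(u,v)=(9,6)$. The corresponding ideals $J$ are $(x^5,y^{16},z^{27})$ and $(x^7,y^{10},z^{31})$, and they give
$$(h_{16},h_{31})=(74,65)\qquad\text{and}\qquad (h_{16},h_{31})=(70,69).$$
A common upper bound has $h_{16}+h_{31}\ge 74+69=143$, while Lemma 2.2 allows at most $142$. Hence no algebra is generalized compressed for the pair $(3,s(15,66))$.

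**Theorem 3.2** (Zanello, in characteristic zero). Let $k$ be any field and let $M>0$. Then, for a suitable socle-vector $s$, more than $M$ of the $h$-vectors admissible for $(3,s)$ are relative maxima.

**Proof.** We may assume that $M$ is an integer. Take $s=s(p,\sigma)$, where
$$p=\prod_{j=2}^{M+2}(4j^2+1),\qquad \sigma=\frac{p^2-1}{4}.$$
For $j=2,\dots,M+2$, put
$$q_j=\frac{p}{4j^2+1},\qquad t_j=(4j^2-1)q_j,\qquad w_j=4jq_j.$$
These are classical Pythagorean triples with a common hypotenuse: $t_j^2+w_j^2=p^2$. Moreover, $0<w_j<t_j<p$ and $w_j$ is even. The numbers $t_j=p-2q_j$ are distinct, and they are all congruent to $3$ modulo $4$, since $q_j\equiv1\pmod 4$. So any two of them differ by at least $4$.

The non-negative integers
$$u_j=\frac{t_j+w_j-1}{2},\qquad v_j=\frac{t_j-w_j-1}{2}$$
satisfy $1\le u_j+v_j=t_j-1\le p$ and
$$\binom{u_j+1}{2}+\binom{v_j+1}{2}=\frac{(t_j+w_j)^2-1}{8}+\frac{(t_j-w_j)^2-1}{8}=\sigma.$$
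Lemma 2.3 thus yields $M+1$ vectors $h^{(j)}$, all admissible for $(3,s)$, with
$$h^{(j)}_{p+1}=m+p+1-t_j,\qquad h^{(j)}_{2p+1}=m-p-2+t_j.$$

Suppose that an admissible $h$ satisfies both $h\ge h^{(i)}$ and $h\ge h^{(j)}$, where $t_i<t_j$. Then
$$h_{p+1}+h_{2p+1}\ \ge\ h^{(i)}_{p+1}+h^{(j)}_{2p+1}\ =\ 2m-1+(t_j-t_i)\ \ge\ 2m+3,$$
which contradicts Lemma 2.2.

By Definition-Remark 2.1, we can choose a relative maximum above each $h^{(j)}$. We have just seen that these $M+1$ relative maxima are distinct. ∎

**Remark 3.3.** The socle-vectors above differ from those of [Za2], and their socle degrees are much larger. With Stanley's theorem at hand, Zanello writes down $n$ relative maxima in socle degree $4n$. Our argument only shows that the maxima exist, but it is independent of the field, and the algebras that force them apart are explicit.
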